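\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hd}{\hat d}

\title{\bf Complete submanifolds of Euclidean spaces\\ with finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete $n$-dimensional submanifold of a Euclidean space, $n\ge3$, with finite total curvature is properly immersed and diffeomorphic to a compact manifold minus finitely many points. It is enough that the trace-free second fundamental form lie in $L^n$, or in the scale-invariant weighted $L^q$ space for some $q\ge n$. The statement fails for every $q<n$. For hypersurfaces, the Gauss map extends continuously to each puncture near which the Gauss--Kronecker curvature keeps its sign. This removes the derivative hypothesis from a theorem of do Carmo and Elbert and carries it to the critical exponent. We also find the sharp gap theorem for the total curvature.
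\end{abstract}

\noindent{\bf Key words:} complete submanifold, total curvature, ends, Gauss map.

\section{Introduction}

Let $\phi\colon M^n\to\R^N$ be a smooth immersion of a connected manifold without boundary. Throughout, $M$ is complete in the induced metric and noncompact. We write $A$ for the second fundamental form, $H=\frac1n\operatorname{tr}A$ for the mean curvature vector and $\Phi=A-\langle\,,\rangle H$ for the trace-free part of $A$. Thus $|A|^2=|\Phi|^2+n|H|^2$. The \emph{total curvature} is $\int_M|A|^n$. We fix $o\in M$, assume $\phi(o)=0$, and denote by $\rho$ the intrinsic distance to $o$ and by $r=|\phi|$ the extrinsic one. For an oriented hypersurface, $g$ is the Gauss map and $H_n$ is the product of the principal curvatures. The volumes of the unit $n$-ball and the unit $n$-sphere are $\omega_n$ and $\sigma_n$.

A minimal submanifold of finite total curvature is a finitely punctured compact manifold, and its Gauss map extends to the punctures. This is due to Osserman \cite{O} for surfaces and to Anderson \cite{A} in general; see also \cite{DZ}. For surfaces, minimality is not needed. The topology is finite by Huber's theorem \cite{Hu}, White \cite{W} extended the Gauss map under a sign condition on the Gauss curvature, and M\"uller and \v Sver\'ak \cite{MS} proved properness.

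For $n\ge3$ Huber's theorem is not available. Do Carmo and Elbert \cite{CE} obtained the analogous conclusions for hypersurfaces of \emph{strong} finite total curvature, that is, when
\[
\int_M|A|^q\rho^{q-n}+\int_M\big|\nabla|A|\big|^q\rho^{2q-n}<\infty\qquad\text{for some }q>n.
\]
They suggested that finite total curvature alone might not suffice. Their condition forces $\rho|A|\to0$, and pointwise decay of this kind gives properness and finite topology \cite{BJM}.

Less is known under purely integral conditions. If $\Phi\in L^n$, the space of $L^2$ harmonic $1$-forms is finite-dimensional \cite{CMV}. Li and Wang \cite{LW} described the ends with $A\in L^n$ that are known beforehand to be conformal to a punctured Riemannian ball. Recently Zhang \cite{Z} bounded the number of ends and the $L^2$ Betti numbers by the total curvature. His bound for the ordinary Betti numbers assumes that the ends are $C^2$-asymptotically planar graphs.

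We show that finite total curvature does suffice, in any codimension, and that the mean curvature can be left out of the hypothesis.

\begin{thm}\label{t1}
Let $\phi\colon M^n\to\R^N$, $n\ge3$, be complete and noncompact, and assume that
\begin{equation}\label{hyp}
\int_M|\Phi|^q\rho^{q-n}<\infty\qquad\text{for some }q\ge n.
\end{equation}
Then:
\begin{itemize}
\item[\rm i)] $\phi$ is proper, and $r/\rho\to1$ at infinity.
\item[\rm ii)] $M$ is diffeomorphic to a compact manifold $\overline M$ minus finitely many points $\infty_1,\dots,\infty_k$. Each of them has a punctured neighbourhood that is embedded by $\phi$, and $\operatorname{vol}\{r<R\}/(\omega_nR^n)\to k$ as $R\to\infty$.
\item[\rm iii)] If $N=n+1$ and $H_n$ does not change sign in a punctured neighbourhood of $\infty_a$, then the Gauss map extends continuously to $\infty_a$.
\end{itemize}
\end{thm}

The case $q=n$ covers finite total curvature, and the case $q>n$ contains \cite[Theorem 1.1]{CE}. Orientability is not assumed; small punctured neighbourhoods are simply connected, so iii) makes sense.

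\medskip\noindent{\bf Remark.} The range $q\ge n$ is optimal. Join each hyperplane $x_{n+1}=2^{-j}$ to the next one by a copy of a fixed neck, scaled by $2^{-j}$, and let the necks go to infinity horizontally. The resulting hypersurface is complete, is not proper and has infinitely many ends. For $0<q<n$, the $j$-th neck contributes $O(2^{-j(n-q)})$ to $\int|A|^q\rho^{q-n}$, so this integral is finite.

The sign condition in iii) cannot be dropped either. Take an entire graph equal to $x_1\sin\log\log|x|$ for large $|x|$. It has $|A|=O(1/(|x|\log|x|))$, so \eqref{hyp} holds for every $q\ge n$, but its normal has no limit.

\begin{thm}\label{t2}
Every complete noncompact $\phi\colon M^n\to\R^N$, $n\ge3$, satisfies
\begin{equation}\label{lin}
\int_M|A|^n\le C(n,N)\int_M|\Phi|^n.
\end{equation}
If these integrals are finite, $k$ is the number of ends and $b(M)$ is the sum of the Betti numbers over any field, then
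\begin{equation}\label{betti}
b(M)+k-2\le\frac{\sigma_{N-n-1}}{n^{n/2}\,\sigma_{N-1}}\int_M|A|^n.
\end{equation}
\end{thm}

Inequality \eqref{betti} is Zhang's \cite{Z}, now without any assumption on the ends. Equality holds for the rotation hypersurface
\[
\mathcal C=\{(x,t)\in\R^n\times\R;\ |x|=\cosh t\}.
\]

\begin{thm}[The sharp gap theorem]\label{t3}
Let $\phi\colon M^n\to\R^{n+1}$, $n\ge3$, be complete, noncompact and orientable. Assume one of the following:
\begin{itemize}
\item[\rm a)] $M$ is not diffeomorphic to $\R^n$;
\item[\rm b)] $H_n$ does not change sign and $\phi(M)$ is not a hyperplane.
\end{itemize}
Then
\[
\int_M|A|^n\ge n^{n/2}\sigma_n,
\]
with equality if and only if $\phi$ is an embedding onto a hypersurface similar to $\mathcal C$.
\end{thm}

In case b), the bound in \cite[Theorem 1.3]{CE} was $\sqrt{n!}\,\sigma_n$.

Condition \eqref{hyp} gives no pointwise control of $A$. In its place we count critical points of distance functions, in the manner of Chern and Lashof \cite{CL}. Saddle points are controlled by $\Phi$, and on a noncompact manifold the Morse inequalities control all the others. For compact submanifolds, critical points of intermediate index were estimated by curvature integrals in \cite{SX,OV}.

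Section 2 develops this count into a local regularity statement (Proposition \ref{reg}). Section 3 describes the immersion at large scales. The three theorems are proved in Section 4.

\section{Balls with small trace-free curvature}

We use the following notation:
\begin{align*}
d&=\text{intrinsic distance},\qquad D(x,s)=\{y\in M;\ d(x,y)<s\},\\
B(p,s)&=\text{open ball in }\R^N,\\
U(x,s)&=\text{component of }\phi^{-1}(B(\phi(x),s))\text{ that contains }x,\\
|\Omega|&=\text{volume of }\Omega,\qquad E(\Omega)=\textstyle\int_\Omega|\Phi|^n,\\
P&=\text{orthogonal projection of $\R^N$ onto the tangent space}.
\end{align*}
The positive constants $C,c$ depend only on $n$ and $N$. ``Bounded'' refers to $d$, so it means relatively compact. We have $D(x,s)\subset U(x,s)$, and
\begin{equation}\label{nest}
y\in U(x,s)\ \Longrightarrow\ U(y,t)\subset U(x,s+t)\ \text{ and }\ U(x,s)\subset U(y,2s).
\end{equation}
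If $A_v$ is the shape operator of the normal component of $v$, then $(\nabla_XP)v=A(X,Pv)+A_vX$. In matrix notation,
\begin{equation}\label{dP}
\nabla_XP=HX^t+XH^t+O(|\Phi||X|),
\end{equation}
and the last term vanishes for all $X$ exactly when $\Phi=0$.

For $p\in\R^N$ set $f_p=\frac12|\phi-p|^2$. A point $y$ is critical for $f_p$ when $w=p-\phi(y)$ is normal at $y$, and then the Hessian is $I-A_w$. The map $(y,w)\mapsto\phi(y)+w$ on the normal bundle has Jacobian $J=|\det(I-A_w)|$. Hence $f_p$ is a Morse function for almost every $p$, and for every Borel subset $\mathcal S$ of the normal bundle
\begin{equation}\label{area}
\int_{\R^N}\#\{(y,w)\in\mathcal S;\ \phi(y)+w=p\}\,dp=\int_{\mathcal S}J\,dw\,dM.
\end{equation}

\begin{lem}\label{count}
Assume that $U(x,7s)$ is bounded and set $E=E(U(x,7s))$. Then:
\begin{itemize}
\item[\rm i)] $|U(x,s)|\le C(1+E)s^n$.
\item[\rm ii)] $\int_{U(x,s)\cap\{|H|\ge4/s\}}|H|^n\le CE$.
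\item[\rm iii)] There is $G\subset U(x,s)$, with $|U(x,s)\setminus G|\le CEs^n$, such that for $y\in G$ and $z\in U(x,s)$
\[
\dist(\phi(z)-\phi(y),T_yM)\le|\phi(z)-\phi(y)|^2/s.
\]
\item[\rm iv)] If $E\le c$, then every $z\in U(x,s)$ with $|\phi(z)-\phi(x)|<s/10$ lies in $U(x,s/2)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $s=1$ and $\phi(x)=0$. Call a critical point a \emph{saddle} if its Hessian has eigenvalues of both signs. At a saddle, each eigenvalue of $I-A_w$ is bounded in absolute value by the difference of the extreme ones. Therefore $J\le(2|w||\Phi|)^n$ there. If $m(p)$ is the number of saddles of $f_p$ in $U(x,7)$, then \eqref{area} gives
\begin{equation}\label{saddle}
\int_{|p|<2}m(p)\,dp\le CE.
\end{equation}

For $|p|<2$, let $W_p$ be the component of $\{|\phi-p|<5\}$ that contains $x$. Then $U(x,1)\subset W_p\subset U(x,7)$, and $f_p\colon W_p\to[0,25/2)$ is proper. Since $M$ is connected and noncompact, $W_p$ is noncompact, so $H_n(W_p;\mathbb Z_2)=0$. Suppose that $f_p$ is Morse, with $\mu_j$ critical points of index $j$ in $W_p$. The Morse inequalities give
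\[
\mu_0\le1+\mu_1,\qquad\mu_n\le\mu_{n-1}.
\]
Thus $f_p$ has at most $m(p)$ local maxima, and at most $1+3m(p)$ critical points, in $W_p$.

Call $p$ \emph{simple} if $f_p$ is Morse and $m(p)=0$. Then the only critical point in $W_p$ is the minimum, and the sublevel sets in $W_p$ are connected.

The function $w\mapsto\det(I-A_w)$ is a polynomial of degree at most $n$ that equals $1$ at $w=0$. By equivalence of norms on such polynomials, there is $c_0=c_0(n,N)>0$ such that
\begin{equation}\label{poly}
\int_{B'}J\,dw\ge c_0
\end{equation}
for every ball $B'$ of radius $1/4$ inside the unit ball of a normal space.

i) Apply \eqref{area} to the pairs with $y\in U(x,1)$ and $|w|<1$. We get $c_0|U(x,1)|\le\int_{|p|<2}(1+3m)\le C(1+E)$.

ii) The points where $|H|\le8|\Phi|$ contribute at most $8^nE$. Suppose that $|H|\ge4$ and $|H|\ge8|\Phi|$ at $y$. For $|w|<1$ with $\langle w,H\rangle\ge|H|/2$ we have $A_w-I\ge\frac18|H|\,I$. Thus $y$ is a local maximum of $f_{\phi(y)+w}$ and $J\ge(|H|/8)^n$. These $w$ form a set of fixed positive measure, so ii) follows from \eqref{area} and \eqref{saddle}.

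iii) Let $\beta(y)$ be the integral of $J$ over those $w$, $|w|<1$, for which $\phi(y)+w$ is not simple. Since $1+3m\le4m$ when $m\ge1$, we have $\int_{U(x,1)}\beta\le CE$. Set $G=\{\beta<c_0\}$.

Let $y\in G$ and $\zeta=\phi(z)-\phi(y)$, and suppose that the normal component $\zeta^\perp$ at $y$ is nonzero. By \eqref{poly}, the normal ball with centre $\frac34\zeta^\perp/|\zeta^\perp|$ and radius $\frac14$ contains some $w$ with $p=\phi(y)+w$ simple. Then $y$ minimizes $f_p$ on $W_p$, so $|\zeta|^2\ge2\langle\zeta,w\rangle\ge|\zeta^\perp|$.

iv) If $E$ is small, \eqref{saddle} gives a simple $p$ with $|p|<1/10$. The set $W_p\cap\{|\phi-p|<1/5\}$ is connected, contains $x$ and $z$, and is mapped into $B(0,3/10)$.
\end{proof}

\begin{lem}\label{chord}
There are $\ve_0>0$ and $\La\ge2$, depending only on $n$ and $N$, with the following property. If $U(x,40s)$ is bounded and $E(U(x,40s))\le\ve_0$, then for $y,z\in U(x,s)$ and $0<t\le s$,
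\[
t^n/\La\le|D(y,t)|\le|U(y,t)|\le\La t^n,\qquad d(y,z)\le\La|\phi(y)-\phi(z)|.
\]
\end{lem}

\begin{proof}
By \eqref{nest}, Lemma \ref{count} applies to $U(y,t)$ for $y\in U(x,3s)$ and $t\le4s$. It gives $|U(y,t)|\le Ct^n$ and, for $t\le s$,
\[
\int_{D(y,t)}|H|^n\le C\ve_0+C(t/s)^n.
\]
The Michael--Simon inequality \cite{MiS} states that $\|u\|_{n/(n-1)}\le C\int(|\nabla u|+|H||u|)$ for compactly supported Lipschitz $u$. If $\ve_0$ is small and $u$ is supported in $D(y,cs)$, H\"older's inequality absorbs the last term. Hence $v(t)=|D(y,t)|$ satisfies $v^{(n-1)/n}\le Cv'$ for almost every $t<cs$. It follows that $v(t)\ge ct^n$ for $t<cs$, and then for all $t\le4s$ with a smaller constant.

Now let $y\in U(x,s)$ and $t\le2s$, and take a maximal $2t$-separated subset of $U(y,t)$. The intrinsic balls of radius $t$ about its points are disjoint and lie in $U(y,2t)$, so there are at most $C$ of them. The balls of radius $3t$ cover the connected set $U(y,t)$. Thus $U(y,t)\subset D(y,Ct)$.

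Finally, $z\in U(y,2s)$. By Lemma \ref{count} iv), the relation $z\in U(y,t)$ persists when $t$ is halved, as long as $t>10|\phi(z)-\phi(y)|$. Therefore $d(y,z)\le C|\phi(z)-\phi(y)|$.
\end{proof}

These lemmas assume that an extrinsic ball is bounded, which is a form of properness. The main result of this section removes that assumption.

\begin{prop}\label{reg}
There is $\ve_1=\ve_1(n,N)>0$ such that, if
\[
\int_{D(x,R)}(|\Phi|-1/R)_+^n\le\ve_1,
\]
then for all $s\le\ve_1R$
\begin{equation}\label{good}
U(x,s)\subset D(x,\La s)\qquad\text{and}\qquad|U(x,s)|\le\La s^n.
\end{equation}
\end{prop}

The proof needs a description of the limits when the trace-free curvature tends to zero.

\begin{lem}\label{limit}
Let $\phi_i\colon M_i\to\R^N$ be complete and noncompact, with $\phi_i(x_i)\to0$, $U(x_i,40)$ bounded and $E(U(x_i,40))\to0$. Set $V_i=U(x_i,1)$. There are $\theta=\theta(n,N)>0$, a subsequence, and an $n$-plane or round $n$-sphere $S$ through $0$ such that, with $B=B(0,\theta)$:
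\begin{itemize}
\item[\rm i)] The points of $B$ that are limits of points of $\phi_i(V_i)$ are exactly those of $S\cap B$.
\item[\rm ii)] $\int_{V_i}F(\phi_i,P)\to\int_SF(a,P_S(a))\,da$ for every continuous $F$ with compact support in $B$ in its first variable. Here $P_S$ is the tangent projection of $S$.
\item[\rm iii)] If $S$ is a plane, $y_i,z_i\in V_i$, $\phi_i(y_i)\to a\in B$ and $\phi_i(z_i)\to b\in B$, then $d(y_i,z_i)\to|a-b|$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: the limit is a $C^{1,1}$ graph.} Let $G_i$ be given by Lemma \ref{count} iii). Then $|V_i\setminus G_i|\to0$. By the lower volume bound, the points of $V_i$ with $|\phi_i|\le1/2$ are uniformly at distance $o(1)$ from $G_i$. Choose $x_i'\in G_i$ with $d(x_i,x_i')\to0$. After a convergent sequence of rigid motions, $\phi_i(x_i')=0$ and the tangent space at $x_i'$ is $\R^n$. Let $\pi$ be the projection onto $\R^n$ and set $V_i'=V_i\cap\{|\phi_i|<1/4\}$.

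On $V_i$ we have $|\phi_i-\pi\phi_i|\le|\phi_i|^2$, so $|\pi\phi_i|\ge\frac34|\phi_i|$ on $\overline{V_i'}$. Thus $\pi\phi_i\colon V_i'\to\R^n$ is proper over the disk $\{|\xi|<1/8\}$. Since $\phi_i$ is injective on $V_i$ by Lemma \ref{chord}, the only preimage of $0$ is the regular point $x_i'$. Hence $\pi\phi_i$ has degree one modulo $2$ over this disk, and its image contains the disk.

Let $Z$ be the Hausdorff limit of a subsequence of $\phi_i(\overline{V_i'})$. Then $\pi(Z)$ contains the disk, and $|a-\pi a|\le2|\pi a|^2$ on $Z$. Every $a\in Z$ is a limit of images of points of $G_i$. Any limit $T_a$ of the tangent spaces at such points satisfies
\begin{equation}\label{cone}
\dist(b-a,T_a)\le|b-a|^2\qquad\text{for all }b\in Z.
\end{equation}
Suppose that $|\pi a|\le t<1/16$, and let $e\in\R^n$ be a unit vector. Choose $b\in Z$ with $\pi b=\pi a+te$. Then $b-a=te+O(t^2)$, so $\dist(e,T_a)\le Ct$.

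Consequently, over a disk $\Delta$ of radius $c$, each $T_a$ is the graph of a linear map $L_a$ of norm at most $1/10$. By \eqref{cone}, $Z$ is there the graph of a function $u$ with
\[
|u(\xi)-u(\pi a)-L_a(\xi-\pi a)|\le C|\xi-\pi a|^2.
\]
Shrinking $\Delta$, we conclude that $u$ is $C^{1,1}$ and that $T_a$ is the tangent space of $Z$ at $a$. We take $\theta$ smaller than the radius of $\Delta$.

It follows that, on the part of $G_i\cap V_i'$ lying over $\Delta$, the projection $P$ is uniformly close to the tangent projection of $Z$ over the same point. By Lemma \ref{count} iii) and injectivity, each such point is alone in its fibre of $\pi\phi_i|_{V_i'}$. The rest of $V_i'$ over $\Delta$ has volume $o(1)$. The area formula now gives ii), with $Z$ in place of $S$.

\emph{Step 2: the limit is umbilic.} For $\psi\in C^1_c(B)$ and $e\in\R^N$, the divergence theorem gives
\begin{gather*}
\int\big(\langle D\psi,Pe\rangle+n\psi\langle H,e\rangle\big)=0,\\
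\int\psi\,\nabla_{Pe}P=-\int\big(\langle D\psi,Pe\rangle+n\psi\langle H,e\rangle\big)P,
\end{gather*}
both on $V_i$ and on $Z$. The first identity yields $\int_{V_i}\psi H\to\int_Z\psi H$. By Lemma \ref{count}, $H$ is bounded in $L^n(V_i)$. Together with the convergence of $P$ in measure, this gives $\int_{V_i}F(\phi_i,P)H\to\int_ZFH$ for $F$ as in ii). The second identity then yields $\int_{V_i}\psi\nabla_{Pe}P\to\int_Z\psi\nabla_{Pe}P$. Comparing with \eqref{dP}, we obtain
\[
\nabla_XP=HX^t+XH^t\qquad\text{almost everywhere on }Z\cap B.
\]

Let $X(\xi)=(\xi,u(\xi))$, and let subscripts denote partial derivatives. Then $P_j=HX_j^t+X_jH^t$, with $H\in L^\infty$. The distributions $H_l$ can be multiplied by Lipschitz functions, and the Leibniz rule holds. From $P_{jl}=P_{lj}$ we get
\[
H_lX_j^t+X_jH_l^t=H_jX_l^t+X_lH_j^t.
\]
Take $j\ne l$. Multiply on the left by $I-P$, and on the right by the $j$-th vector of the tangent basis dual to $X_1,\dots,X_n$. The result is $(I-P)H_l=0$. Differentiating $PH=0$ gives $PH_l=-|H|^2X_l$.

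Thus $H_l=-|H|^2X_l$, so $H$ is Lipschitz and $|H|$ is locally constant. If $H=0$, then $P$ is locally constant. Otherwise $X+H/|H|^2$ and $P+HH^t/|H|^2$ are locally constant. After decreasing $\theta$ so that $Z\cap B$ lies in a connected part of the graph, $Z\cap B$ is an open subset of a plane or round sphere $S$. It is also closed in the connected set $S\cap B$. This proves i) and ii).

\emph{Step 3: distances.} Let $S=\R^n$. If $a=b$, iii) follows from Lemma \ref{chord}. Otherwise, consider the translates of the segment $[a,b]$ by orthogonal vectors of $\R^n$ of length less than a small $\eta$. By ii) and the coarea formula, the mean length of their preimages under $\pi\phi_i|_{V_i'}$ is at most $|a-b|+o(1)$. Almost every preimage is a compact $1$-manifold with an odd number of boundary points over each endpoint, so it contains an arc joining the two fibres. By Lemma \ref{chord}, the ends of this arc are within $\La\eta+o(1)$ of $y_i$ and $z_i$. Letting $\eta\to0$ gives $\limsup d(y_i,z_i)\le|a-b|$. The opposite inequality is trivial.
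\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Let $\tau(y)$ be the supremum of those $t$ for which \eqref{good} holds at $y$ for all $s\le t$. By Lemma \ref{chord},
\begin{equation}\label{crit}
U(y,40t)\text{ bounded and }E(U(y,40t))\le\ve_0\quad\Longrightarrow\quad\tau(y)\ge t.
\end{equation}
In particular, $\tau$ has a positive lower bound on each compact set.

Suppose that the proposition is false. Then there are immersions $\phi_i$ and balls $D(x_i,R_i)$ on which the integral is at most $1/i$, while $\tau(x_i)\le R_i/i$. We select new centres by the usual procedure (compare \cite{CS,A}). Starting at $x_i$, replace the current point $y$ by a point $z\in D(y,i\tau(y)/4)$ with $\tau(z)<\tau(y)/2$, whenever there is one. All these balls lie in $D(x_i,R_i/2)$, so the process stops at some $y_i$.

Normalize so that $\tau(y_i)=1$ and $\phi_i(y_i)=0$. Then $R_i\ge i$, and $\tau\ge1/2$ on $D(y_i,i/4)$. For large $i$ and $z\in D(y_i,i/8)$, the set $U(z,1/4)$ lies in $D(y_i,i/4)$ and has volume at most $\La$. Hence
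\[
E(U(z,1/4))\le C(i^{-1}+\La i^{-n}).
\]
Thus Lemmas \ref{chord} and \ref{limit} apply around every such $z$, at the scale $1/160$.

By the volume bounds, balls of a fixed small radius can be covered by a bounded number of balls of any given radius. Since $M_i$ is a length space, the same holds for $D(y_i,L)$, for every fixed $L$. By Gromov's compactness theorem, a subsequence of $(M_i,y_i)$ converges to a complete pointed length space $Y$, and $\phi_i$ converges to a map $\phi_\infty\colon Y\to\R^N$. Locally,
\[
d(y,z)/\La\le|\phi_\infty(y)-\phi_\infty(z)|\le d(y,z).
\]
By Lemma \ref{limit} i), $\phi_\infty$ maps a neighbourhood of each point homeomorphically onto an open subset of a plane or sphere $S$. Since $Y$ is connected, $S$ is the same for all points. The metric of $S$ pulls back to a complete Riemannian metric on $Y$. So $\phi_\infty\colon Y\to S$ is a covering map, hence a homeomorphism.

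If $S$ were a sphere, $Y$ would be compact and $M_i$ would be bounded for large $i$, which is excluded. So $S$ is a plane. Lifting segments gives $d(y,z)\le\La|\phi_\infty(y)-\phi_\infty(z)|$ on all of $Y$. For large $i$ we therefore have $|\phi_i|>80$ on $\partial D(y_i,100\La)$, so that $U(y_i,80)\subset D(y_i,100\La)$. This ball is covered by boundedly many sets $U(z,1/4)$, so $E(U(y_i,80))\to0$. Now \eqref{crit} gives $\tau(y_i)\ge2$, a contradiction.
\end{proof}

\section{The tangent planes at infinity}

In this section $n\ge3$ and \eqref{hyp} holds. We use it only through the consequence
\begin{equation}\label{weak}
\int_{\{\rho|\Phi|>\delta\}}|\Phi|^n<\infty\qquad\text{for every }\delta>0.
\end{equation}
This follows from the inequality $|\Phi|^n\le\delta^{n-q}|\Phi|^q\rho^{q-n}$, valid on the set in question.

By \eqref{weak} with $\delta=1$, Proposition \ref{reg} applies to $D(x,\rho(x)/2)$ when $\rho(x)$ is large. So there is $\theta_1=\theta_1(n,N)>0$ such that $U(x,40\theta_1\rho(x))$ lies in this ball and has volume at most $C\rho(x)^n$. By \eqref{weak} again, $E$ of this set is at most $C\delta^n+o(1)$ for every $\delta$. Thus
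\begin{equation}\label{small}
E\big(U(x,40\theta_1\rho(x))\big)\to0\qquad\text{as }\rho(x)\to\infty,
\end{equation}
and the lemmas of Section 2 apply around $x$ at the scale $\theta_1\rho(x)$.

Let $\hd$ be the distance obtained by dividing the length element of $M$ by $1+\rho$. It is complete, and $\log(1+\rho)$ is $1$-Lipschitz for it. Set $\Sigma_t=\{r=t\}$.

\begin{lem}\label{down}
Let $\lambda_i=\rho(x_i)\to\infty$. A subsequence of $(M,\hd,x_i)$, with the maps $\phi/\lambda_i$ and $\rho/\lambda_i$, converges to a complete length space $Y$ with maps $\phi_\infty$ and $\rho_\infty$. The map $\phi_\infty$ is a homeomorphism onto $S\setminus\{0\}$, where $S$ is an $n$-plane or a round $n$-sphere through $0$. Moreover,
\[
|\phi_\infty|\le\rho_\infty\le2\La|\phi_\infty|.
\]
In particular, $\phi$ is proper.
\end{lem}

\begin{proof}
On $\hd$-balls of fixed radius about $x_i$, the ratio $\rho/\lambda_i$ is bounded above and away from zero. By \eqref{small}, the argument in the proof of Proposition \ref{reg} gives the limit $Y$ and shows that $\phi_\infty$ is a local homeomorphism into a plane or sphere $S$. Clearly $\rho_\infty>0$ and $|\phi_\infty|\le\rho_\infty$. By Lemma \ref{chord}, along curves in $Y$ with length element $d\hat s$,
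\begin{equation}\label{len}
d\hat s\le\La\frac{|d\phi_\infty|}{\rho_\infty}\le\La\frac{|d\phi_\infty|}{|\phi_\infty|},\qquad|d\rho_\infty|\le\La|d\phi_\infty|.
\end{equation}
Following minimizing geodesics from $x_i$ to $o$, we find points of $Y$ at which $\rho_\infty$, and hence $|\phi_\infty|$, is arbitrarily small. Thus $0\in S$.

The set $\phi_\infty^{-1}(0)$ is discrete, so its complement $Y'$ is connected. The metric $|da|^2/|a|^2$ on $S\setminus\{0\}$ is complete, and by \eqref{len} so is its pullback to $Y'$. Hence $Y'$ covers $S\setminus\{0\}$. The latter is simply connected because $n\ge3$, so the covering is a homeomorphism.

Regarded as a function on $S\setminus\{0\}$, $\rho_\infty$ is $\La$-Lipschitz for the intrinsic distance of $S$. It tends to zero along a sequence converging to $0$. Therefore $\rho_\infty\le2\La|\phi_\infty|$ on $Y'$, and by continuity on $Y$. Since $\rho_\infty>0$, we get $Y'=Y$. Evaluating at the base point shows that $\liminf r/\rho\ge1/(2\La)$ at infinity, so $\phi$ is proper.
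\end{proof}

\begin{prop}\label{sheets}
We have $r/\rho\to1$ at infinity, and there is an integer $k\ge1$ with the following properties.
\begin{itemize}
\item[\rm i)] For large $R$, the shell $\cA_R=\{R/2\le r\le4R\}$ is the disjoint union of $k$ compact sets, called \emph{sheets}. Their $\hd$-diameters are bounded, and their mutual $\hd$-distances tend to infinity with $R$. Each sheet meets every $\Sigma_t$ with $R\le t\le2R$, and $\phi$ is injective on it.
\item[\rm ii)] For each sheet $\cA$ there is an $n$-dimensional linear subspace $S$, depending on $R$, such that as $R\to\infty$
\[
\sup_{\cA}\frac{\dist(\phi,S)}R+\frac1{R^n}\int_{\cA}|P-P_S|+\int_{\cA}\Big(|A|-\frac CR\Big)_+^n\to0.
\]
\item[\rm iii)] $R^{-n}|\{\alpha R\le r\le\beta R\}|\to k\omega_n(\beta^n-\alpha^n)$ for $1\le\alpha<\beta\le2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $S$ be a plane or sphere through $0$. Two points $a,b\in S\setminus\{0\}$ with $1/4\le|a|/|b|\le4$ can be joined, along a meridian and a parallel, by a path of bounded length for the metric $|da|^2/|a|^2$. Combining this with Lemma \ref{down} and \eqref{len}, and arguing by contradiction, we find $C_0$ such that:
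\begin{itemize}
\item[(a)] if $r(x)$ is large and $r(x)/2\le t\le r(x)$, then $\hd(x,\Sigma_t)\le C_0$;
\item[(b)] for each $L$, if $t$ is large, $x,y\in\Sigma_t$ and $\hd(x,y)\le L$, then $\hd(x,y)\le C_0$.
\end{itemize}
For (a), join $x$ to a point where $r$ is close to $r(x)/4$, and use the continuity of $r$ along the path.

By (b) with $L=3C_0$, the relation $\hd\le C_0$ is an equivalence relation on $\Sigma_t$ for large $t$. It has a finite number $k(t)$ of classes, since $\Sigma_t$ is compact. For $t\le t'\le2t$, assign to each point of $\Sigma_{t'}$ a point of $\Sigma_t$ within $\hd$-distance $C_0$. By (b), this induces a well-defined injective map on classes. So $k(t)$ is nonincreasing, and eventually equals a constant $k$. From then on these maps are bijective, and therefore
\[
\hd(x,\Sigma_{2r(x)})\le2C_0\qquad\text{when $r(x)$ is large}.
\]
Hence every limit map $\phi_\infty$ in Lemma \ref{down} is unbounded, and \emph{$S$ is always a plane}.

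By Lemma \ref{limit} iii), $\rho_\infty$ is now $1$-Lipschitz on $S\setminus\{0\}$. So $\rho_\infty=|\phi_\infty|$, which proves that $r/\rho\to1$.

Choose one point in each class of $\Sigma_R$. By (b), the mutual $\hd$-distances of these points tend to infinity. Every point of $\cA_R$ is within $\hd$-distance $4C_0$ of one of them, and this defines the sheets.

Given $R_i\to\infty$, apply Lemma \ref{down} at each of the $k$ chosen points. Along a subsequence, each sheet, dilated by $1/R_i$, converges to the annulus $\{1/2\le|a|\le4\}$ of a linear subspace $S$. Since $\phi_\infty$ is injective, the part of the sheet over a small ball lies in a single set to which Lemmas \ref{count}, \ref{chord} and \ref{limit} apply. Boundedly many such sets cover the sheet.

Lemma \ref{chord} then gives the injectivity of $\phi$. Lemma \ref{limit} gives iii) and the convergence of the first two terms in ii). The third term tends to zero by Lemma \ref{count} ii) and \eqref{small}. As the sequence $R_i$ was arbitrary, the proof is complete.
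\end{proof}

The tangent spaces need not be uniformly close to $S$ on a sheet. They are, however, on most levels of $r$.

\begin{lem}\label{slices}
There are $t_j\uparrow\infty$ and $\eta_j\to0$, with $t_{j+1}/t_j\to1$, such that the following holds.
\begin{itemize}
\item[\rm i)] For each component $\Gamma$ of $\Sigma_{t_j}$ there is an $n$-dimensional linear subspace $S$ with
\[
|P-P_S|+\dist(\phi,S)/t_j\le\eta_j\qquad\text{on }\Gamma.
\]
The number $t_j$ is a regular value of $r$, and $P_S\phi/|P_S\phi|$ is a diffeomorphism from $\Gamma$ onto the unit sphere of $S$.
\item[\rm ii)] The sets $W_j=\{t_j\le r\le t_{j+1}\}$ satisfy $t_j^{-n}|W_j|+\int_{W_j}|A|^n\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Dilate so that a large radius $R$ becomes $1$; below, $o(1)$ refers to $R\to\infty$. On the shell set $h=(|A|-C)_+$, with $C$ as in Proposition \ref{sheets}. Choose $\eta=o(1)$ positive, with $\int h^n\le\eta^2$. By the weak type inequality for the maximal function on the line, all $t\in[1,2]$ outside a set of measure $C\eta$ satisfy
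\begin{equation}\label{max}
\int_{\{|r-t|<s\}}h^n\le\eta s\qquad\text{for }0<s<1/2.
\end{equation}

Take such a $t$ and a point $x\in\Sigma_t$. Let $S$ be the subspace associated with the sheet of $x$, and set $u=|P-P_S|$. Then $|\nabla u|+n|H|u\le C|A|$. Fix a small $s_0$, and for $s\le s_0$ put
\[
V(s)=U(x,s_0)\cap\phi^{-1}(B(\phi(x),s)),\qquad I(s)=\int_{V(s)}u.
\]
By Lemma \ref{chord}, $|V(s)|\le Cs^n$. The divergence theorem for the field $uP(\phi-\phi(x))$ gives, as in \cite{MiS},
\[
nI(s)\le sI'(s)+Cs\int_{V(s)}|A|\qquad\text{for almost every }s.
\]
By \eqref{max} and H\"older's inequality, $\int_{V(s)}|A|\le Cs^n+C(\eta s)^{1/n}s^{n-1}$. Since $I$ is nondecreasing, integration of the resulting bound for $(s^{-n}I)'$ yields
\[
\omega_nu(x)\le s_0^{-n}I(s_0)+Cs_0+C\eta^{1/n}.
\]
By Proposition \ref{sheets} ii), $I(s_0)=o(1)$ uniformly in $x$. As $s_0$ is arbitrary, $u=o(1)$ uniformly on these levels. Their complement in $[1,2]$ has measure $o(1)$, so we can choose the $t_j$ among them with $t_{j+1}/t_j\to1$. This gives the inequality in i).

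That inequality implies $|\nabla r|=|P\phi|/r\ge1-C\eta_j$ on $\Gamma$. A vector tangent to $\Gamma$ is orthogonal to $\phi$ and almost lies in $S$. Hence $P_S\phi/|P_S\phi|$ is a local diffeomorphism on $\Gamma$ for large $j$. Since $\Gamma$ is compact and $S^{n-1}$ is simply connected, it is a diffeomorphism.

Finally, ii) follows from Proposition \ref{sheets} ii), iii) and $t_{j+1}/t_j\to1$.
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1} {\rm i)} and {\rm ii)}]
Part i) is contained in Lemma \ref{down} and Proposition \ref{sheets}.

We claim that $W_j$ is diffeomorphic to $\Sigma_{t_j}\times[0,1]$ for large $j$. Dilate so that $t_j=1$. By \eqref{area}, the set of $p\in B(0,1/2)$ for which $f_p$ has a critical point in $W_j$ has measure at most
\[
\int_{W_j}\int_{|w|<3}J\le C\int_{W_j}(1+|A|^n).
\]
This tends to zero by Lemma \ref{slices} ii). Choose $p\in B(0,1/2)$ outside that set. On $\partial W_j$,
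\[
\langle\nabla f_p,\nabla r\rangle\ge r|\nabla r|^2-|p|>0.
\]
The field $\nabla f_p$ is a gradient without zeros on the compact set $W_j$. So each of its trajectories enters through $\Sigma_{t_j}$ and leaves through $\Sigma_{t_{j+1}}$, transversally. This proves the claim.

Gluing these products along collars, we see that $\{r\ge t_{j_0}\}$ is diffeomorphic to $\Sigma_{t_{j_0}}\times[0,\infty)$ for large $j_0$. By Lemma \ref{slices}, $\Sigma_{t_{j_0}}$ is a finite union of standard spheres. Adding one point to each end gives $\overline M$.

For large $R$, each sheet of $\cA_R$ lies in one end, because its $\hd$-diameter is bounded. Take $t_j\in[R,2R]$. Every sheet meets $\Sigma_{t_j}$, and every end meets $\Sigma_{t_j}$ in one component, which lies in a single sheet. So sheets and ends correspond bijectively, and there are $k$ ends.

Two points with the same image have the same value of $r$. By Proposition \ref{sheets} i), $\phi$ is therefore injective on each end outside a compact set. Being proper, it is an embedding there. The volume limit follows by summing Proposition \ref{sheets} iii) over dyadic shells.
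\end{proof}

For iii) we use a variant of the argument of \cite{CE}, which goes back to Hartman and Nirenberg \cite{HN}. It rests on a lemma of Chern and Lashof \cite[Lemma 2]{CL}, which says the following. On an open part of a hypersurface where $dg$ has constant rank $\ell<n$, the kernel of $dg$ is tangent to a foliation by pieces of $(n-\ell)$-planes, on which $g$ is constant. Moreover, the rank is still $\ell$ at the endpoint of any geodesic segment that otherwise lies in a leaf.

\begin{lem}\label{degree}
Let $W$ be an oriented open part of a complete hypersurface, on which $H_n$ does not change sign. Let $O\subset S^n$ be open and connected. If $g|_W$ is proper over $O$ and has degree zero there, then $g(W)\cap O=\emptyset$.
\end{lem}

\begin{proof}
Set $W'=W\cap g^{-1}(O)$. If $H_n\ne0$ somewhere in $W'$, then $g$ attains a regular value in $O$. All its preimages count with the same sign, which contradicts degree zero. So $H_n=0$ on $W'$.

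If $W'$ is nonempty, take a point $y$ where the rank of $dg$ is largest on $W'$. Follow a geodesic in the leaf through $y$. It stays in the compact set $W\cap g^{-1}(g(y))$. By the Chern--Lashof lemma it never leaves the open set of maximal rank. Its image is therefore a whole straight line, which is impossible for a curve in a compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} {\rm iii)}]
Let $V$ be the end in question. By Lemma \ref{slices}, $g$ maps the connected set $V\cap\Sigma_{t_j}$ into a closed spherical cap $K_j$ whose radius tends to zero. For large $i<j$, set $W_{ij}=V\cap\{t_i\le r\le t_j\}$. Let $d_{ij}$ be the degree of $g|_{W_{ij}}$ over the connected set $S^n\setminus(K_i\cup K_j)$.

Since $\int_{W_j}|H_n|\le\int_{W_j}|A|^n\to0$, we have $d_{j,j+1}=0$ for large $j$. Counting the preimages of a regular value outside three caps gives $d_{il}=d_{ij}+d_{jl}$. Hence $d_{ij}=0$ for all large $i<j$.

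By Lemma \ref{degree}, $g(W_{ij})\subset K_i\cup K_j$. This image is connected and meets both caps. So the caps intersect, and
\[
\operatorname{diam}g(W_{ij})\le\operatorname{diam}K_i+\operatorname{diam}K_j.
\]
Letting $j\to\infty$ and then $i\to\infty$, we see that $g$ has a limit at the puncture.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume $E(M)<\infty$. By Theorem \ref{t1} with $q=n$, all the sets $U(o,s)$ are bounded. Letting $s\to\infty$ in Lemma \ref{count} ii) gives $\int_M|H|^n\le CE(M)$, and \eqref{lin} follows.

For \eqref{betti} we flatten the ends and then count critical points of height functions, as in \cite{CL,Z}. Set $M_j=\{r\le t_j\}$. By Lemma \ref{slices}, a thin collar of each component $\Gamma$ of $\partial M_j$ is the graph of a function $u$ over a collar of the star-shaped hypersurface $P_S\phi(\Gamma)\subset S$. It satisfies $|Du|+|u|/t_j\le C\eta_j$.

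Extend the boundary values of $u$ outwards so that they are constant along rays, and cut the extension off between the radii $2t_j$ and $3t_j$. Then interpolate with $u$ in a thin collar. This continues $u$ smoothly to the exterior region, with slope at most $C\eta_j$ and with $u=0$ far out. Attaching these $k$ graphs to $M_j$ gives a complete submanifold $\widetilde M_j$, diffeomorphic to $M$, whose ends are flat.

Call a unit vector $v$ \emph{admissible} if $|P_Sv|>C'\eta_j$ for each of the $k$ subspaces $S$, where $C'$ is a large constant. The other unit vectors form a set whose measure tends to zero. For admissible $v$, the gradient of the height function $h_v$ is bounded away from zero on $\widetilde M_j\setminus M_j$. For large $T$, the set $\{h_v\le-T\}$ consists of $k$ half-spaces.

For almost every admissible $v$, the function $h_v$ is Morse. Let $\mu_j(v)$ be the number of its critical points; they all lie in $M_j$. Up to homotopy, $\widetilde M_j$ is obtained from the $k$ half-spaces by attaching $\mu_j(v)$ cells. Thus
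\[
\mu_j(v)\ge\dim H_*(M,\{k\text{ points}\})=b(M)+k-2.
\]
On the other hand, the area formula and the inequality between the arithmetic and geometric means give
\begin{equation}\label{cl}
\int_{\text{admissible}}\mu_j(v)\,dv\le\int_M\int_{|\nu|=1}|\det A_\nu|\,d\nu\le\frac{\sigma_{N-n-1}}{n^{n/2}}\int_M|A|^n,
\end{equation}
where $\nu$ runs over the unit normals. Letting $j\to\infty$ proves \eqref{betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume that the total curvature is finite. We have $|A|^n\ge n^{n/2}|H_n|$, with equality exactly where all principal curvatures have the same absolute value. So the inequality will follow from
\begin{equation}\label{gk}
\int_M|H_n|\ge\sigma_n.
\end{equation}

In case a) we use the manifolds $\widetilde M_j$. If $\mu_j(v)=0$ for an admissible $v$, the flow of $\nabla h_v/|\nabla h_v|^2$ identifies $\widetilde M_j$ with $\{h_v=-T\}\times\R$. This is a union of $k$ copies of $\R^n$. By connectedness $M$ is then diffeomorphic to $\R^n$, contrary to a).

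The Gauss map of $\widetilde M_j$ is constant near each puncture, so it has a degree modulo $2$. Thus, for almost every $v$, the vectors $v$ and $-v$ have numbers of preimages of the same parity, and $\mu_j(v)$ is even. Hence $\mu_j(v)\ge2$ for almost every admissible $v$. The first inequality in \eqref{cl} now gives \eqref{gk}.

In case b), $g$ extends to $\overline M$ by Theorem \ref{t1}. So $g$ is proper over the complement $O$ of the $k$ limit normals. If its degree over $O$ were zero, Lemma \ref{degree} would show that $g(M)$ is finite. Then $g$ would be constant and $\phi(M)$ a hyperplane. So the degree is nonzero, and \eqref{gk} follows.

Suppose now that equality holds in the theorem. On a component $\Omega$ of $\{A\ne0\}$, the principal curvatures are $\pm\kappa$, with $\kappa>0$ and with constant multiplicities. By the Codazzi equation, a principal curvature of multiplicity at least two is constant along its eigenspaces. Hence $\kappa$ is constant unless the multiplicities are $1$ and $n-1$. If $\kappa$ were constant, we would have $\Omega=M$. The total curvature would then be infinite, since $M$ has infinite volume by Theorem \ref{t1}.

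So the multiplicities are $1$ and $n-1$. By a theorem of do Carmo and Dajczer \cite[Theorem 4.2]{CD}, a hypersurface of dimension $n\ge3$ with principal curvatures $\lambda\ne0$, of multiplicity $n-1$, and $\mu=\mu(\lambda)\ne\lambda$ is contained in a rotation hypersurface. In our case $\mu=-\lambda$. The distance $\varrho(t)$ from the axis then satisfies $\varrho\varrho''=1+\varrho'^2$, so the meridian is a catenary.

After a similarity, $\phi(\Omega)\subset\mathcal C$. Since $\mathcal C$ is closed and has no flat points, $\Omega$ has no boundary in $M$. Thus $\Omega=M$, and $\phi$ covers the simply connected manifold $\mathcal C$. So $\phi$ is an embedding onto it.

Conversely, the principal curvatures of $\mathcal C$ are $\pm\cosh^{-2}t$, and its Gauss map is a diffeomorphism onto $S^n$ minus two points. Its total curvature is therefore $n^{n/2}\sigma_n$.
\end{proof}

\end{document}
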